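\documentclass[oneside, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma} \numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}

\newcommand{\K}{\mathrm{K}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gsc}{\mathrm{G}_\mathrm{sc}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\len}{len}

\title{A short proof of the $\mathbb{A}^1$-invariance of unstable $\mathrm K_2$}
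\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a regular ring containing a field $k$. We give a short proof of the theorem of Lavrenov, Sinchuk and Voronetsky that $\K_2(\Phi,R[t])=\K_2(\Phi,R)$ for $\Phi=\rA_\ell$, $\ell\geq 4$, and for $\Phi=\rD_\ell$, $\ell\geq 7$, $\mathrm{char}(k)\neq 2$. We obtain monic inversion from a filtration of a poset of parahoric cosets over a local ring, and Nisnevich excision from the dilation principle by an approximation argument. In characteristic $\neq 2$ the proof applies to every irreducible simply-laced root system of rank at least $3$.
\end{abstract}

\maketitle

\section{Introduction}

The algebraic $\K$-groups of a regular ring do not change when a polynomial variable is adjoined. For the analogues of these groups attached to a single Chevalley group the usual proof is not available, and one has to work with the group itself. This paper deals with the functor $\K_2$.

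Let $\Phi$ be an irreducible simply-laced root system of rank $\ell\geq 3$ and $R$ a commutative unital ring. The Steinberg group $\St(\Phi,R)$ has generators $x_\alpha(a)$, where $\alpha\in\Phi$, $a\in R$, and relations
\begin{align}
x_\alpha(a)\,x_\alpha(b)&=x_\alpha(a+b), \tag{R1}\label{R1}\\
[x_\alpha(a),x_\beta(b)]&=1 &&\text{if }\alpha+\beta\notin\Phi\cup\{0\}, \tag{R2}\label{R2}\\
[x_\alpha(a),x_\beta(b)]&=x_{\alpha+\beta}(N_{\alpha\beta}\,ab) &&\text{if }\alpha+\beta\in\Phi. \tag{R3}\label{R3}
\end{align}
Here $N_{\alpha\beta}=\pm1$ and $[x,y]=xyx^{-1}y^{-1}$. A lattice $\Lambda$ between the root lattice and the weight lattice determines a Chevalley--Demazure group scheme $G=\mathrm G_\Lambda(\Phi,-)$, and $\K_2^G(R)$ is the kernel of the natural map $\St(\Phi,R)\to G(R)$.

\begin{conv}
We write $\St(R)$ for $\St(\Phi,R)$, $\Gsc$ for the simply-connected group, and $\K_2(R)=\K_2(\Phi,R)$ for the kernel of $\pi\colon\St(R)\to\Gsc(R)$. The kernel of the map $\K_2(R[t])\to\K_2(R)$, $t\mapsto0$, is denoted by $\NK_2(R)$. We say that $R$ is \emph{admissible} if either $\Phi=\rA_\ell$ with $\ell\geq4$, or $2\in R^\times$. Every algebra over an admissible ring is admissible.
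\end{conv}

\begin{theorem}\label{main}
Let $R$ be a regular ring containing a field $k$. Assume that $\Phi=\rA_\ell$ with $\ell\geq4$, or that $\mathrm{char}(k)\neq2$. Then for every $G=\mathrm G_\Lambda(\Phi,-)$ the map $\K_2^G(R)\to\K_2^G(R[t])$ is an isomorphism.
\end{theorem}

For $\rA_{\geq4}$, and for $\rD_{\geq7}$ in characteristic $\neq2$, this is the main theorem of A.~Lavrenov, S.~Sinchuk and E.~Voronetsky \cite[Theorem~1.1]{LSV}. The case of a field goes back to U.~Rehmann \cite{Re75}, and that of polynomial rings in type $\rA$ to M.~Tulenbaev \cite{Tu83}. Sinchuk \cite{Si24} has extended the theorem to $\rD_{\geq5}$, $\rE_6$ and $\rE_7$ in all characteristics. We do not recover his result in characteristic $2$. On the other hand, the types $\rA_3$, $\rD_4$ and $\rE_8$ lie outside his theorem.

The proofs in \cite{LSV,Si24} have two difficult ingredients. The first is the Horrocks theorem for $\K_2$ \cite{Tu83,LS20,Si24}, which is proved by long computations with presentations of relative Steinberg groups. The monic inversion principles of \cite{Bh26} also rest on it. The second is Nisnevich excision, which is proved in \cite[\S4]{LSV} by constructing a group action with the help of Steinberg pro-groups. We use neither result.

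In place of the first we prove Theorem~\ref{monic}: for an admissible local ring $A$ the group $\NK_2(A)$ embeds into $\St(A((t^{-1})))$. An element of $\NK_2(A)$ is viewed as a loop in a poset of cosets of parahoric subgroups, and a filtration of this poset shows that nontrivial loops stay nontrivial. Apart from one-line commutator identities, the only computation takes place in the unitriangular groups of degree $4$ and $5$. The part of excision that we need is Proposition~\ref{descent}, and its proof takes half a page. The only theorem on Steinberg groups that we import is the dilation and local--global principle (Theorem~\ref{dilation}), which is an input of \cite{LSV} as well. We also use the theorems of Lindel and Popescu and classical facts about Chevalley groups and buildings. Panin's presentation theorem, used in \cite{LSV}, is not needed.

Several ideas below are borrowed. The reductions in Section~\ref{sec:main} follow Quillen, Suslin and Lindel, in the form used for $\K_1$ by T.~Vorst \cite{Vo81}. The study of $G(k[t])$ through the affine building is due to C.~Soul\'e \cite{So79}. Our filtration is modelled on the filtration of a twin building by codistance, due to H.~Abels and P.~Abramenko; see \cite{Ab96} and also \cite{DM07}. The point here is that it works over a local ring, where there is no building, if the codistance is measured over the residue field. Lemma~\ref{amalgam} is essentially a case of the presentation of D.~Biss and S.~Dasgupta \cite{BD01}. Amalgams of affine type were brought into the Horrocks problem in \cite{Si24}, through a theorem of D.~Allcock. Related presentation problems for Kac--Moody groups over local rings are studied in \cite{MM25,Co26}.

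\section{General formalism}

The results of this section do not require admissibility. We denote by $\lambda_h$ the maps induced by a localization $R\to R_h$. For $g\in\St(R[X])$ we write $g(a)$ for the image of $g$ under $X\mapsto a$, and similarly for several variables. The functors $\St$, $\Gsc$, $\K_2$ and $\NK_2$ commute with filtered colimits. It is immediate from the presentation that for an ideal $\mathfrak a$ of $R$
\begin{equation}\label{kernel}
\Ker\bigl(\St(R)\to\St(R/\mathfrak a)\bigr)\text{ is the normal closure of the elements }x_\alpha(a),\ a\in\mathfrak a.
\end{equation}

The following analogue of Quillen's patching theorem is due to Tulenbaev \cite{Tu83} for $\rA_{\geq4}$. For all simply-laced systems of rank $\geq3$ it is proved in \cite{LS17}; see Theorem~2 and Proposition~2.2 there.

\begin{theorem}\label{dilation}
Let $R$ be a commutative ring and let $g\in\St(R[X])$ satisfy $g(0)=1$.
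\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $h\in R$ and $\lambda_h(g)=1$, then $g(h^nX)=1$ for some $n$.
\item If $g$ becomes trivial in $\St(R_M[X])$ for every maximal ideal $M$ of $R$, then $g=1$.
\end{enumerate}
\end{theorem}

We also need the elementary counterpart of (a), which goes back to Suslin.

\begin{lemma}\label{lift}
Let $g\in\St(R_h[X])$ and $g(0)=1$. For all sufficiently large $n$ there is $\tilde g\in\St(R[X])$ such that $\tilde g(0)=1$ and $\lambda_h(\tilde g)=g(h^nX)$.
\end{lemma}
\begin{proof}
It suffices to find one such $n$. Over $R_h[X,Z]$, conjugation by a generator $x_\beta(c)$ takes $x_\alpha(Z^{2e}f)$ to a product of elements of the form $x_\gamma(Z^ef')$. For $\beta\neq-\alpha$ this is \eqref{R2}--\eqref{R3}. For $\beta=-\alpha$ one first writes $x_\alpha(Z^{2e}f)=[x_\gamma(Z^e),x_{\alpha-\gamma}(\pm Z^ef)]$.

By \eqref{kernel}, $g$ is a product of elements $u\,x_\alpha(Xf)u^{-1}$. If each $u$ is a product of at most $m$ generators, then $g(Z^{2^m}X)$ is a product of elements $x_\gamma(Zf')$. After the substitution $Z=h^N$ with $N$ large, all the $Zf'$ come from $R[X]$. Thus $g(h^{2^mN}X)=\lambda_h(g')$ for some $g'\in\St(R[X])$, and we take $\tilde g=g'\cdot g'(0)^{-1}$.
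\end{proof}

The next statement is contained in \cite[\S4]{LSV}. We prove it by approximating the coefficients of a word in $\St(A)$ by elements of $B$.

\begin{proposition}\label{descent}
Let $B\subseteq A$ be domains and let $0\neq h\in B$ be such that $B/hB\to A/hA$ is bijective. Then every $g\in\St(A)$ with $\lambda_h(g)=1$ lies in the image of $\St(B)$.
\end{proposition}
\begin{proof}
By induction $B/h^nB\cong A/h^nA$ for all $n$. Hence $A=B+h^nA$ and $A\cap B_h=B$.

Map a polynomial ring over $B$ onto $A$, lift $g$ to it, and apply \eqref{kernel} after inverting $h$. Only finitely many variables $y=(y_1,\dots,y_m)$ occur in the resulting identity. So we obtain $c\in A^m$, $w\in\St(B[y])$, $u_j\in\St(B_h[y])$ and $p_j\in B[y]$ such that
\[
g=w(c),\qquad p_j(c)=0,\qquad \lambda_h(w)=\prod\nolimits_j u_j\,x_{\alpha_j}(p_j/h^s)\,u_j^{-1}.
\]
By Lemma~\ref{lift} there are $e\geq0$ and $\theta_j\in\St(B[y,X])$ with
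\[
\theta_j(y,0)=1,\qquad \lambda_h(\theta_j)=u_j\,x_{\alpha_j}(h^{e}X/h^s)\,u_j^{-1}.
\]
Take new variables $Y=(Y_1,\dots,Y_m)$ and put $z=c+h^eXY$. Since $p_j(c)=0$, we have $p_j(z)=h^eq_j$ with $q_j\in XA[Y,X]$. Consider the element
\[
\eta=w(z)^{-1}\cdot\prod\nolimits_j\theta_j(z,q_j)\cdot g\ \in\ \St(A[Y][X]).
\]
At $X=0$ it equals $g^{-1}g=1$, and $\lambda_h(\eta)=\lambda_h(g)=1$. By Theorem~\ref{dilation}(a), $\eta$ becomes trivial under $X\mapsto h^N$ for some $N$.

Choose $d\in A^m$ such that $b=c+h^{e+N}d$ lies in $B^m$. The substitution $X\mapsto h^N$, $Y\mapsto d$ sends $z$ to $b$, and it sends $q_j$ to $b_j'=p_j(b)/h^e\in A\cap B_h=B$. Therefore $g=\bigl(\prod_j\theta_j(b,b'_j)\bigr)^{-1}w(b)$, and the right-hand side comes from $\St(B)$.
\end{proof}

Finally, we recall two results of commutative algebra.

\begin{theorem}[{Lindel \cite{Li81}, see also \cite{Vo81}}]\label{lindel}
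Let $A$ be a regular local ring of positive dimension, essentially of finite type over a perfect field $k$. Then there are a subring $B\subseteq A$, which is a localization of a polynomial ring over $k$, and a nonzero $h\in B$ lying in the maximal ideal of $A$, such that $B/hB\to A/hA$ is bijective.
\end{theorem}

\begin{theorem}[{Popescu, see \cite[Theorem~1.1]{Sw98}}]\label{popescu}
A regular ring containing a perfect field $k$ is a filtered colimit of smooth $k$-algebras.
\end{theorem}

\section{Proof of the main result}\label{sec:main}

In this section we deduce Theorem~\ref{main} from Theorem~\ref{monic}. The latter is proved in Section~\ref{sec:monic} and says that for an admissible local ring $A$ the map $\NK_2(A)\to\St(A((t^{-1})))$ is injective, and that $\NK_2(A)=1$ if $A$ is a field.

\begin{lemma}\label{poly}
Let $k$ be an admissible field. Then $\K_2(k[x_1,\dots,x_n])=\K_2(k)$. Moreover, $\NK_2(B)=1$ for every localization $B$ of $k[x_1,\dots,x_n]$.
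\end{lemma}
\begin{proof}
We use induction on $n$, for all $k$ at once. The case $n=1$ is part of Theorem~\ref{monic}. Let $n\geq2$, $x=(x_1,\dots,x_{n-1})$ and $R=k[x]$. Take $g\in\K_2(k[x,t])$ with $g(0,0)=1$. By induction $g(x,0)=1$ and $g(0,t)=1$. The image of $g$ in $\K_2(k(t)[x])=\K_2(k(t))$ equals its value at $x=0$, so it is trivial. Hence $g$ becomes trivial over $R[t]_f$ for some monic $f\in k[t]$. For every maximal ideal $M$ of $R$ the polynomial $f$ is invertible in $R_M((t^{-1}))$, so $g$ becomes trivial over $R_M[t]$ by Theorem~\ref{monic}. Now $g=1$ by Theorem~\ref{dilation}(b).

For the second assertion we may assume that $B=C_h$, where $C=k[x_1,\dots,x_n]$ and $h\neq0$. Let $g\in\NK_2(C_h)$. By Lemma~\ref{lift}, $g(h^mt)=\lambda_h(\tilde g)$ for some $m$ and some $\tilde g\in\St(C[t])$ with $\tilde g(0)=1$. Since $C\subseteq C_h$, we have $\pi(\tilde g)=1$, so $\tilde g\in\NK_2(C)=1$. As $t\mapsto h^mt$ is an automorphism of $C_h[t]$, it follows that $g=1$.
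\end{proof}

\begin{lemma}\label{local}
If $A$ is a regular local ring essentially of finite type over a perfect admissible field, then $\NK_2(A)=1$.
\end{lemma}
\begin{proof}
We use induction on $\dim A$, starting from the case of a field. Let $\dim A>0$ and choose $B$ and $h$ as in Theorem~\ref{lindel}. The local rings of $A_h$ have smaller dimension, so $\NK_2(A_h)=1$ by Theorem~\ref{dilation}(b). By Proposition~\ref{descent}, applied to $B[t]\subseteq A[t]$, every $g\in\NK_2(A)$ is the image of some $g'\in\St(B[t])$. Since $B\subseteq A$, we have $g'\in\K_2(B[t])$, and this group equals $\K_2(B)$ by Lemma~\ref{poly}. Thus $g=g(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may replace $k$ by its prime subfield, which is perfect and admissible. By Lemma~\ref{local} and Theorem~\ref{dilation}(b), $\NK_2$ vanishes on smooth $k$-algebras. Hence $\NK_2(R)=1$ by Theorem~\ref{popescu}.

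It remains to show that every $g\in\K_2^G(R[t])$ with $g(0)=1$ lies in $\NK_2(R)$. The element $\pi(g)$ belongs to the kernel of $\Gsc\to G$, which is contained in a split maximal torus $T$. Since $R$ is reduced, $T(R[t])=T(R)$. Therefore $\pi(g)=\pi(g(0))=1$.
\end{proof}

\section{Monic inversion for \texorpdfstring{$\K_2(\Phi,A)$}{K2}}\label{sec:monic}

Throughout this section $A$ is an admissible local ring with residue field $\kappa$. We put $\cO=A[[t^{-1}]]$ and $\cK=A((t^{-1}))$. A bar denotes reduction of coefficients from $A$ to $\kappa$.

\begin{theorem}\label{monic}
The homomorphism $\NK_2(A)\to\St(\cK)$ is injective. If $A$ is a field, then $\NK_2(A)=1$.
\end{theorem}

\subsection{Plan of the proof}
We introduce a poset $\cP$ of cosets of parahoric subgroups of $\Gsc(\cK)$, and a subposet $\cP_0$ which plays the role of the big cell.

\textbf{Step 1.} The inclusion $\cP_0\subseteq\cP$ is injective on fundamental groups (Proposition~\ref{filtration}).

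\textbf{Step 2.} An element $g\in\NK_2(A)$ gives a loop $\gamma$ in $\cP_0$, and $g=1$ if $\gamma$ is null-homotopic in $\cP_0$.

\textbf{Step 3.} If $g$ becomes trivial in $\St(\cK)$, or if $A$ is a field, then $\gamma$ is null-homotopic in $\cP$.

Topological terms applied to a poset refer to its order complex. We use the following form of Tits's lemma; see \cite{Ti86} or \cite[Ch.~II.12]{BH99}. Let $\Gamma_J$ be subgroups of a group $\Gamma$, indexed by a nonempty family of finite sets closed under taking subsets, with $\Gamma_K\subsetneq\Gamma_J$ for $K\subsetneq J$. Order the cosets $g\Gamma_J$ by $g\Gamma_K\leq g\Gamma_J$ for $K\subseteq J$. This poset is connected if the $\Gamma_J$ generate $\Gamma$, and it is simply connected if $\Gamma$ is their colimit.

\subsection{Overview of parahoric subgroups}
Let $T\leq\Gsc$ be the standard torus, $\alpha_1,\dots,\alpha_\ell$ the simple roots and $\alpha_{\max}$ the highest root. We keep the notation $x_\alpha(f)$ for the images of the generators in $\Gsc$. An \emph{affine root} is an affine function $a=\alpha+n$ on $\mathbb R\Phi^\vee$, where $\alpha\in\Phi$ and $n\in\mathbb Z$. For $c\in A$ we put $x_a(c)=x_\alpha(ct^n)$. The simple affine roots are $a_0=1-\alpha_{\max}$ and $a_i=\alpha_i$; they are indexed by $I=\{0,\dots,\ell\}$. They bound the fundamental alcove $C$, and an affine root is \emph{positive} if it is positive on $C$.

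The affine Weyl group $W$ is generated by the reflections $s_i$, $i\in I$. For $w\in W$ let $\dot w$ be a product of the elements $x_{a_i}(1)x_{-a_i}(-1)x_{a_i}(1)\in\Gsc(\cK)$ that represents $w$. It is unique up to a factor from $T(\mathbb Z)$, it normalizes $T(\cO)$, and it conjugates $x_\alpha(t^nf)$ to $x_\beta(\pm t^mf)$, where $\beta+m=w(\alpha+n)$.

For $J\subsetneq I$ let $F_J$ be the open face of $C$ on which exactly the $a_j$, $j\in J$, vanish. The affine roots vanishing on $F_J$ form a finite root system $\Phi_J$ with base $\{a_j\}_{j\in J}$ and Weyl group $W_J$. Their linear parts form a closed subsystem of $\Phi$. Define the following groups.
\begin{itemize}
\item $U_J\leq\St(A[t])$ is generated by the $x_{a_j}(A)$, $j\in J$. By \eqref{R1}--\eqref{R3} it is the product of the $x_a(A)$, $a\in\Phi_J^+$. So $\pi$ maps it isomorphically onto a maximal unipotent group of type $\Phi_J$, and we identify it with its image.
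\item $P_J\leq\Gsc(\cK)$ is generated by $T(\cO)$ and all $x_\alpha(t^n\cO)$ such that $\alpha+n\leq0$ on $F_J$.
\end{itemize}
The group $B=P_\varnothing$ consists of elements of $\Gsc(\cO)$ whose value at $t=\infty$ lies in the negative Borel subgroup. Elements of $U_J$ are polynomial in $t$, and their value at $t=0$ lies in the positive unipotent subgroup. Since $A[t]\cap\cO=A$, we get $U_J\cap B=1$.

\begin{lemma}\label{bruhat}
Every element of $P_J$ has the form $u\dot vu'b$, where $u,u'\in U_J$, $\overline{u'}=1$, $v\in W_J$ and $b\in B$.
\end{lemma}
\begin{proof}
Let $L$ be generated by $T(A)$ and the $x_a(A)$, $a\in\Phi_J$. Let $N\leq B$ be generated by $\Ker(T(\cO)\to T(A))$ and the $x_\alpha(t^n\cO)$ such that $\alpha+n<0$ on $F_J$. These two groups generate $P_J$. Moreover, $L$ normalizes $N$. This follows from \eqref{R2}--\eqref{R3}, the action of $T$ on the root subgroups, and the identity
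\[
x_\alpha(f)\,x_{-\alpha}(f')\,x_\alpha(-f)=x_{-\alpha}(f'/e)\,\alpha^\vee(e)\,x_\alpha(-f^2f'/e),\qquad e=1+ff',
\]
which is applied with $ff'\in t^{-1}\cO$. Thus $P_J=LN$, and it suffices to treat $p\in L$.

Adjoin a root of $t$ and conjugate by the value at $t$ of a suitable rational cocharacter. This fixes $T(A)$ and sends $x_{\alpha+n}(c)$ to $x_\alpha(c)$ for all $\alpha+n\in\Phi_J$. It identifies $L$ with a subgroup of $M(A)$, where $M\geq T$ is a split reductive group with root system $\Phi_J$. The points of the negative Borel subgroup $B_M^-$ correspond to elements of $B$. By the Bruhat decomposition of $M(\kappa)$ there are $u\in U_J$ and $v\in W_J$ such that $\dot v^{-1}u^{-1}p$ reduces into $B_M^-(\kappa)$. Since $A$ is local and the big cell of $M$ is open, this element equals $u'b$ with $u'\in U_J$ and $b\in B_M^-(A)$. Uniqueness of this decomposition over $\kappa$ gives $\overline{u'}=1$.
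\end{proof}

Let $U^+\leq\Gsc(\kappa[t])$ consist of the elements whose value at $t=0$ lies in the positive unipotent subgroup. It contains $x_a(\kappa)$ for every positive affine root $a$. The image $\overline B$ of $B$ is the opposite Iwahori subgroup, and we have the classical Birkhoff decomposition (see e.\,g.\ \cite{Fa03})
\[
\Gsc\bigl(\kappa((t^{-1}))\bigr)=\bigsqcup\nolimits_{w\in W}U^+\dot w\overline B.
\]
For $g\in\Gsc(\cK)$ define $\delta(g)\in W$ to be the element $w$ with $\overline g\in U^+\dot w\overline B$. A \emph{residue of type $J$} is a coset $gP_J$ in $\Gsc(\cK)$.

\begin{lemma}\label{residue}
Let $\rho$ be a residue of type $J$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The set $\delta(\rho)$ is a coset of $W_J$. If $w$ is its shortest element, then $\overline g\in U^+\dot w$ for some $g\in\rho$.
\item For any such $g$ the map $uU_K\mapsto guP_K$ is an isomorphism from the poset of cosets $uU_K$, where $u\in U_J$ and $K\subseteq J$, onto the poset of residues $\rho'\subseteq\rho$ with $w\in\delta(\rho')$.
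\end{enumerate}
\end{lemma}
\begin{proof}
Take $g_1\in\rho$ and let $w$ be the shortest element of $\delta(g_1)W_J$. Multiplying $g_1$ on the right by an element of $B$ and by a suitable $\dot v^{-1}$, $v\in W_J$, we obtain $g\in\rho$ with $\overline g\in U^+\dot w$. The roots in $w\Phi_J^+$ are positive, so $\dot w\overline{U_J}\dot w^{-1}\leq U^+$. In the notation of Lemma~\ref{bruhat} it follows that $\delta(gu\dot vu'b)=wv$. This proves (a), and it shows that
\begin{equation}\label{cell}
\{g'\in gP_J:\delta(g')=w\}=gU_JB.
\end{equation}
By (a) a residue determines its type, and an inclusion of residues implies an inclusion of types. Now \eqref{cell} shows that the map in (b) is surjective. For $K\subseteq J$, comparing \eqref{cell} for $J$ and for $K$ gives $U_J\cap P_K\subseteq U_KB$. Since $U_J\cap B=1$, this means that $U_J\cap P_K=U_K$, and (b) follows.
\end{proof}

We call the shortest element of $\delta(\rho)$ the \emph{level} of $\rho$.

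\subsection{Two lemmas on unipotent groups}
Put $r=4$ if $\Phi=\rA_\ell$ with $\ell\geq4$, and $r=3$ otherwise. Thus $3\leq r\leq\ell$, and $2\in A^\times$ when $r=3$. The next lemma is the only place where admissibility is used directly.

\begin{lemma}[cf.\ \cite{BD01}]\label{amalgam}
If $|J|=r$, then $U_J$ is the colimit $H$ of its subgroups $U_K$, $K\subsetneq J$.
\end{lemma}
\begin{proof}
It suffices to extend the maps $U_K\to H$ to a homomorphism $U_J\to H$. Suppose first that the diagram of $J$ is a disjoint union of two nonempty parts $J_1$, $J_2$. Then $U_J=U_{J_1}\times U_{J_2}$. The images of the two factors in $H$ commute, because their generators commute in the groups $U_{\{i,j\}}$.

Otherwise $\Phi_J$ has type $\rA_r$, so $U_J$ is the unitriangular group of degree $n=r+1$. It is presented by the elementary matrices $x_{ij}(a)$, $i<j$, and the Steinberg relations between them. The group $H$ contains all these generators except $x_{1n}(a)$. The only relations between them that are not yet known in $H$ are those between $x_{1k}$ and $x_{jn}$ for $1<j\leq k<n$. We first show that
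\begin{equation}\label{comm}
[x_{1k}(a),x_{jn}(c)]=1\qquad\text{for }1<j<k<n.
\end{equation}

Let $n=5$; we omit the arguments. The element $x_{35}$ commutes with $x_{12}$ and $x_{24}$, hence with $x_{14}$. The element $x_{13}$ commutes with $x_{24}$ and $x_{45}$, hence with $x_{25}$. Finally, $x_{25}$ commutes with $x_{13}$ and $x_{34}$, hence with $x_{14}$.

Let $n=4$. Put $y=x_{23}(1)$, $p=x_{13}(a)$ and $q=x_{24}(-c)$; then $y$ commutes with $p$ and $q$. For $i,j\in\{0,\pm1\}$ let $Y_{i,j}={}^{x_{12}(ia)x_{34}(jc)}y$, so that $Y_{i,0}=p^iy$ and $Y_{0,j}=q^jy$. Since $x_{12}$ and $x_{34}$ commute, every row and every column of the array $(Y_{i,j})$ is conjugate to $(p^{-1}y,y,py)$ or to $(q^{-1}y,y,qy)$. So its entries commute, and the product of the outer two is the square of the middle one. Consequently
\[
Y_{-1,-1}=Y_{-1,0}^{2}\,Y_{-1,1}^{-1}=Y_{-1,0}^{2}\,Y_{0,1}^{-2}\,Y_{1,1}=p^{-2}q^{-2}\,Y_{1,1}.
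\]
By symmetry also $Y_{-1,-1}=q^{-2}p^{-2}\,Y_{1,1}$. Thus $p^2$ and $q^2$ commute, which gives \eqref{comm} because $2\in A^\times$.

Now let $1<j<k<n$ and put $x=x_{1j}(a)$, $y=x_{jk}(b)$, $z=x_{kn}(c)$, $p=[x,y]$, $q=[y,z]$. The element $x$ commutes with $z$. The element $q$ commutes with $z$ and, by \eqref{comm}, with $p$. Hence ${}^xq=[py,z]={}^pq\cdot[p,z]=[p,z]\,q$, that is,
\[
[x_{1j}(a),x_{jn}(bc)]=[x_{1k}(ab),x_{kn}(c)].
\]
It follows that $[x_{1j}(a),x_{jn}(b)]$ depends only on the product $ab$, and not on $j$. Call it $x_{1n}(ab)$. It commutes with $x_{12}$, as one sees by taking $j=3$, and with $x_{n-1,n}$, as one sees by taking $j=2$. For $1<i<n-1$ take $j=i$. Conjugation by $x_{i,i+1}$ fixes $x_{in}$ and multiplies $x_{1i}$ by an element $x_{1,i+1}$, which commutes with both $x_{1i}$ and $x_{in}$. So it fixes their commutator. Thus $x_{1n}(a)$ is central in $H$. Being a central commutator, it is additive in $a$. All the Steinberg relations now hold in $H$.
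\end{proof}

Let $\cU\leq\St(A[t])$ be the subgroup generated by the $x_{a_i}(A)$, $i\in I$.

\begin{lemma}\label{generation}
The group $\cU$ contains the kernel $S$ of the map $\St(A[t])\to\St(A)$, $t\mapsto0$.
\end{lemma}
\begin{proof}
Every positive affine root $a$ that is not simple is a sum of two positive affine roots. Indeed, for some $i$ the linear parts of $a$ and $a_i$ have positive scalar product. Then either $a-a_i$ is a positive affine root, or $a=a_i+n$ with $n\geq1$. In the latter case $a=(a_i+a_j+n-1)+(1-a_j)$ for a neighbour $j$ of $i$. By \eqref{R3} and induction on the height, $\cU$ contains $x_a(A)$ for all positive $a$.

Fix a simple root $\beta$ of $\Phi$. Let $M$ be generated by the $x_a(A)$, where $a$ is positive with linear part different from $\pm\beta$. By \eqref{R2}--\eqref{R3}, $M$ is normalized by $x_{\pm\beta}(A)$. It contains $x_{\pm\beta+n}(A)$ for $n\geq1$, because for a simple root $\beta'$ adjacent to $\beta$ we have
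\[
\beta+n=(\beta+\beta')+(n-\beta'),\qquad -\beta+n=(n-\beta-\beta')+\beta'.
\]
Hence $\cU=M\cdot x_\beta(A)$. Setting $t=0$ shows that $\cU\cap S=M\cap S$, so this group is normalized by $x_{\pm\beta}(A)$.

The groups $x_{\pm\beta}(A)$ for all simple $\beta$, together with $\cU$, generate $\St(A[t])$. So $\cU\cap S$ is normal in $\St(A[t])$. It contains all $x_\alpha(tA[t])$, and therefore equals $S$ by \eqref{kernel}.
\end{proof}

\subsection{The filtration}
Let $\cP$ be the set of all residues of types $J$ with $|J|\leq r$, ordered by inclusion. Let $\cP_0\subseteq\cP$ consist of the residues of level $1$.

\begin{proposition}\label{filtration}
A loop in $\cP_0$ that is null-homotopic in $\cP$ is null-homotopic in $\cP_0$.
\end{proposition}
\begin{proof}
We add the remaining residues to $\cP_0$ in the lexicographic order of the pairs $(\len w,|J|)$, where $w\neq1$ is the level and $J$ is the type. Residues with the same pair are incomparable. So each stage attaches cones, one for each new residue $\rho$, over the poset of earlier residues comparable with $\rho$. This poset is the join of its parts $\mathcal L^-$ and $\mathcal L^+$ lying below and above $\rho$. By van Kampen's theorem it suffices to show that $\mathcal L^-*\mathcal L^+$ is simply connected.

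The level of a residue $\rho'\subsetneq\rho$ lies in $wW_J$, so $\rho'$ is earlier than $\rho$ exactly when its level is $w$. By Lemma~\ref{residue}(b), $\mathcal L^-$ is the poset $\cC_J$ of cosets $uU_K$, where $u\in U_J$ and $K\subsetneq J$. It is nonempty for $|J|\geq1$. By Tits's lemma it is connected for $|J|\geq2$, and by Lemma~\ref{amalgam} it is simply connected for $|J|=r$.

Put $m=r-|J|$ and $D=\{i\in I:\len(ws_i)<\len w\}$. The set $D$ is nonempty and disjoint from $J$. The residues above $\rho$ correspond to the nonempty sets $K\subseteq I\setminus J$ with $|K|\leq m$. The residue of type $J\cup K$ is earlier than $\rho$ exactly when $w$ is not the shortest element of $wW_{J\cup K}$, that is, when $K\cap D\neq\varnothing$. The map $K\mapsto K\cap D$ is a deformation retraction of $\mathcal L^+$ onto the poset of nonempty subsets of $D$ with at most $m$ elements. This is the $(m-1)$-skeleton of a simplex. So $\mathcal L^+$ is nonempty for $m\geq1$, connected for $m\geq2$ and simply connected for $m\geq3$.

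If $m=0$ or $m\geq3$, one of the two factors is simply connected. If $m=1$ or $m=2$, one factor is connected and the other is nonempty, since $r\geq3$. In every case the join is simply connected.
\end{proof}

\subsection{Proof of Theorem~\ref{monic}}
Step~1 is now complete. We turn to Step~2. Let $\mathcal Q$ be the poset of cosets $uU_J$ in $\cU$ with $|J|\leq r$, and consider the map
\[
\mathcal Q\to\cP_0,\qquad uU_J\mapsto\pi(u)P_J.
\]
It maps the elements above $uU_J$ isomorphically onto the elements above $\pi(u)P_J$, since both are indexed by their types. It does the same for the elements below, by Lemma~\ref{residue}(b) with $w=1$. So it is a covering map.

Let $g\in\NK_2(A)$. By Lemma~\ref{generation} we can write $g=g_1\cdots g_n$ with $g_j\in x_{a_{i_j}}(A)$. Consider the path
\[
\{1\}\subset U_{\{i_1\}}\supset\{g_1\}\subset g_1U_{\{i_2\}}\supset\{g_1g_2\}\subset\dots\supset\{g\}
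\]
in $\mathcal Q$. Since $\pi(g)=1$, its image $\gamma$ in $\cP_0$ is a loop based at $B$. If $\gamma$ is null-homotopic in $\cP_0$, then the path is closed and $g=1$. By Proposition~\ref{filtration} it remains to carry out Step~3.

Suppose first that $A$ is a field. Then $\cP$ is the poset of residues of rank at most $r$ in the Bruhat--Tits building of $\Gsc(\cK)$, and $\gamma$ is a closed gallery. A closed gallery in a building can be contracted by modifications inside residues of rank $2$ \cite[Theorem~4.3]{Ro89}. Hence $\gamma$ is null-homotopic in $\cP$.

Now let $A$ be arbitrary, and suppose that $g$ becomes trivial in $\St(\cK)$. Let $\widetilde\cP$ be the universal cover of the component of $B$ in $\cP$. We lift the action of $\St(\cK)$ by left multiplication to $\widetilde\cP$.

The residues $\dot wP_J\in\cP$ form a subposet $\cA$ isomorphic to the poset of cosets $wW_J$, $|J|\leq r$. We identify its elements with the faces $wF_J$. By the Coxeter presentation of $W$ and Tits's lemma, $\cA$ is simply connected. Fix a lift $\widetilde\cA\subseteq\widetilde\cP$ of it. For an affine root $a$ let $\widetilde\cA_a\subseteq\widetilde\cA$ consist of the faces in the closed half-space $a\leq0$. This poset is connected: each such face is a face of an alcove in the half-space, and these alcoves are joined by galleries inside it.

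Let $f\in t^n\cO$. If $\alpha+n\leq0$ on $wF_J$, then $x_\alpha(f)\in\dot wP_J\dot w^{-1}$, so $x_\alpha(f)$ fixes $\dot wP_J$. Hence $x_\alpha(f)$ has a unique lift to an automorphism of $\widetilde\cP$ that fixes $\widetilde\cA_{\alpha+n}$ pointwise. The lift does not depend on the choice of $n$, because the half-spaces are nested.

Each of the relations \eqref{R1}--\eqref{R3} involves $x_\alpha(f)$ and $x_\beta(f')$ with $\beta\neq-\alpha$, and at most one further element, $x_\alpha(f+f')$ or $x_{\alpha+\beta}(\pm ff')$. Let $f\in t^n\cO$ and $f'\in t^m\cO$. Since $\beta\neq-\alpha$, some alcove lies in both half-spaces $\alpha+n\leq0$ and $\beta+m\leq0$. The corresponding point of $\widetilde\cA$ is fixed by the lifts of all the elements in the relation. So the relator acts as a deck transformation with a fixed point, that is, trivially. Thus $\St(\cK)$ acts on $\widetilde\cP$.

Let $\widetilde B$ and $\widetilde P_i$ be the points of $\widetilde\cA$ over $B$ and $P_{\{i\}}$. The group $x_{a_i}(A)$ fixes $\widetilde P_i$, because $a_i$ vanishes on $F_{\{i\}}$. Therefore
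\[
\widetilde B<\widetilde P_{i_1}>g_1\widetilde B<g_1\widetilde P_{i_2}>g_1g_2\widetilde B<\dots>g\widetilde B
\]
is a lift of $\gamma$. Since $g$ is trivial in $\St(\cK)$, this lift is closed. Hence $\gamma$ is null-homotopic in $\cP$, and $g=1$. \qed

\end{document}
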